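\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assump}{Assumption}
\newtheorem*{rmk}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rank}{\operatorname{rank}}

\title{Parameter Identifiability of Covarion and Other\\ Hidden-State Models of Substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Covarion models describe sequence evolution in which each site switches among unobserved classes that govern its substitution rates. Their identifiability has been known only for generic parameters, and only when the number $c$ of classes is at most the number $\kappa$ of observable states. We remove both restrictions, for all time-reversible substitution models with finitely many hidden states. Given any bound on the number of hidden states, if the tree contains a deep enough balanced subtree then the leaf distribution determines the tree, its edge lengths up to scale, and the hidden process up to lumping of states. No parameter values are excepted, beyond those giving no observable change. Under an explicit condition on the rate matrix, every binary tree with more than $12(c-1)$ leaves suffices, for almost all edge lengths. For generic covarion parameters, more than $12\lceil\log_\kappa c\rceil$ leaves suffice. Both bounds have the optimal order.
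\end{abstract}

\noindent\emph{MSC:} Primary 92D15, 60J27; secondary 15A69, 05C05.\\
\emph{Keywords:} covarion model, Markov-modulated process, phylogenetic mixture, lumpability.

\section{Introduction}

Phylogenetic inference rests on models of substitution, which describe how the state at one site of a sequence changes along the edges of an evolutionary tree. Only the states at the leaves are seen. In the simplest models the state evolves as a time-reversible Markov chain. Real sites differ from one another, however, and the constraints on a single site change over time. Many models therefore attach an unobserved \emph{class} to the site, and let the substitution rates depend on it.

These models come in two kinds. In a \emph{mixture model} the class is drawn once and kept throughout the tree. Classes may differ in overall rate, or in their stationary frequencies, as in the profile mixtures used for proteins \cite{LP04}. In a \emph{covarion}, or \emph{Markov-modulated}, model the class itself evolves along the edges. The idea is due to Fitch and Markowitz \cite{FM70}. Tuffley and Steel \cite{TS98} formalized it with an ``on'' and an ``off'' class, and Galtier \cite{Gal01} allowed switching among several rates. Later versions combine these features \cite{WSSR07}, give each class its own rate matrix \cite{Baele21}, or apply to binary traits \cite{BOD13}.

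\medskip

Consistent inference with such a model is possible only if the distribution of states at the leaves determines the parameters. This cannot be taken for granted. With an unrestricted distribution of rates across sites, even the tree topology may be lost \cite{SSH94}.

For covarion models, the strongest results we know of are those of Allman and Rhodes. With $c$ classes and $\kappa$ observable states, they proved that generic numerical parameters are identifiable on a known tree if $c\le\kappa$ \cite{AR09}, and that the tree is generically identifiable if $c<\kappa$ \cite{AR06}. Two problems remained. The first is to allow more classes. The tree is not covered for DNA with four rate classes, or for a binary trait with two, and nothing is covered beyond those numbers. The second is to decide which parameters are exceptional. The models fitted in practice are often thin subfamilies of a general one, and a generic theorem for the general family says nothing about them.

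More is known for mixtures. Gamma-distributed rates are treated in \cite{AAR08,CH11}, and general rate distributions on large trees, under bounds on the edge lengths, in \cite{MR13}. Profile mixtures with fewer than 74 profiles are generically identifiable on nine or more taxa \cite{YAR21}. Large mixtures in which every class has its own free edge parameters are treated, again generically, in \cite{RS12,KS25}. None of these works allows a site to change class.

\medskip

Here we address both problems. We allow any time-reversible chain on $N$ hidden states, of which a function is observed at the leaves, with at most $c$ hidden states for each observable one. This includes the reversible covarion models and the finite rate and profile mixtures. The tree is always unknown.

One obstruction to identifiability is evident: if some hidden states can be lumped together, the data cannot tell that they were ever distinct. Theorem \ref{thm:main} shows that on trees containing a deep balanced subtree this is the only obstruction, whatever the rates and edge lengths. The condition on the shape of the tree cannot be dropped (Example \ref{ex:cat}). For the models of Tuffley--Steel and Galtier, though, any sufficiently large tree will do (Theorem \ref{thm:all}). These two theorems need very large trees. Theorem \ref{thm:few} needs only $n>12(c-1)$ taxa, for almost all edge lengths, when an explicit matrix has distinct rows. For generic covarion parameters $n>12\lceil\log_\kappa c\rceil$ is enough (Corollary \ref{cor:generic}). For DNA with up to 16 classes this is 25 taxa. Both bounds are optimal up to the constant factor. Within their ranges, \cite{AR09,YAR21} need fewer taxa than we do.

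Our approach is adapted from the work of Dragomir, Allman and Rhodes \cite{DAR22} on a different process, in which hidden types govern the branching of the tree itself. They condition on the type at a node of a large tree, so that the three branches there form a mixture of product distributions. They unmix it by a version of Kruskal's theorem \cite{Kru77,AMR09}, and recover the rates from the unmixed components. The necessary linear independence is supplied by the non-singularity of a matrix $(\one\ \ U\one\ \ U^2\one\ \cdots)$. We follow this plan, with a similar matrix. Since a branch can now carry many leaves, it is enough for the rows of that matrix to be distinct. Decomposition at a node was used earlier in phylogenetics by Chang \cite{Cha96}, and Kruskal's theorem is also the main tool of \cite{AR09,RS12,YAR21}.

Two further steps are needed. We must show that large clades carry full information about a hidden state, for specified rather than generic rates. We must also find nodes at which two competing trees can be compared. For the first we use a growth argument for entrywise products of subspaces, like that of \cite{GS22}. For the second we use ranks of flattenings, in the spirit of \cite{AR06,CFS11,SFB21}, and a Ramsey theorem for trees.

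\medskip

Section \ref{sec:model} defines the model. Section \ref{sec:clade} studies what a clade reveals about the hidden state at its root, and Section \ref{sec:quartet} compares trees that produce the same distribution. The identifiability theorems, and examples showing their limits, are in Section \ref{sec:main}. Section \ref{sec:discuss} discusses what remains open.

\section{Model definition}\label{sec:model}

Fix $\kappa\ge2$, and let $[\kappa]=\{1,\dots,\kappa\}$ be the set of observable states.

\subsection{The hidden-state process}

\begin{definition}
A \emph{hidden-state process} $\Theta=(\Omega,\pi,R,h)$ consists of a finite set $\Omega$, a probability vector $\pi$ on $\Omega$ with positive entries, a rate matrix $R$ with $\pi_iR_{ij}=\pi_jR_{ji}$, and a map $h:\Omega\to[\kappa]$. We write $N=|\Omega|$ and $c=\max_y|h^{-1}(y)|$. The $N\times\kappa$ matrix $H$ has as its column $H_y$ the indicator of $h^{-1}(y)$, and
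$$E(s)=e^{sR}H.$$
\end{definition}

We give $\R^\Omega$ the inner product $\langle f,g\rangle=\sum_i\pi_if_ig_i$. Then $R$ is self-adjoint with non-positive eigenvalues. For $t>0$ the matrix $e^{tR}$ is self-adjoint and positive definite, and $R$ is a polynomial in it. We do not assume that $R$ is irreducible. In general $e^{tR}$ is block diagonal, with one block of positive entries for each communicating class.

In the following families $\Omega=[c]\times[\kappa]$ and $h(\alpha,y)=y$, where $\alpha$ is the class.
\begin{itemize}
\item In the \emph{general covarion model}, $R$ is any reversible rate matrix with no transition changing both coordinates. The substitutions within class $\alpha$ have a rate matrix $Q_\alpha$.
\item In the \emph{scaled covarion model}, $R=\diag(r)\otimes Q+S\otimes I$ and $\pi=\sigma\otimes\mu$. Here $Q$ is irreducible and reversible for $\mu$, the switching matrix $S$ is reversible for $\sigma$, and the rates $r_\alpha$ are non-negative and not all zero.
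\item A scaled model is of \emph{Galtier type} if $S=\nu(\one\sigma^T-I)$ with $\nu\ge0$. This includes the Tuffley--Steel model ($c=2$, $r_1=0$) and all finite rate mixtures ($\nu=0$).
\item In a \emph{profile mixture} there is no switching, and $Q_\alpha(y,z)=q_{yz}a_\alpha(z)$ for $y\ne z$, with $q_{yz}=q_{zy}>0$. The positive vector $a_\alpha$ is the profile of the class times its rate.
\end{itemize}

We exclude processes in which nothing observable ever happens.

\begin{assump}\label{a:active}
There are $i,j\in\Omega$ with $R_{ij}>0$ and $h(i)\ne h(j)$.
\end{assump}

A \emph{subalgebra} of $\R^\Omega$ is a subspace containing $\one$ and closed under entrywise products. Each subalgebra consists of the functions constant on the blocks of some partition of $\Omega$.

\begin{definition}
Let $\mathcal A(\Theta)$ be the smallest $R$-invariant subalgebra containing the columns of $H$. The process $\Theta$ is \emph{reduced} if $\mathcal A(\Theta)=\R^\Omega$. The \emph{reduction} of $\Theta$ has the blocks $I,J,\dots$ of $\mathcal A(\Theta)$ as its states, with
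$$\bar\pi_I=\sum_{i\in I}\pi_i,\qquad \bar R_{IJ}=\sum_{j\in J}R_{ij},\qquad \bar h(I)=h(i)\qquad(i\in I).$$
\end{definition}

The last two expressions do not depend on the choice of $i$. The reduction is a reduced hidden-state process. It is the coarsest lumping of the chain, in the sense of \cite{KemS60}, that preserves the observable state.

\subsection{The model on a tree}

Let $X$ be a set of $n\ge4$ taxa. A \emph{parameter set} $(T,\ell,\Theta)$ consists of an unrooted binary tree $T$ with leaf set $X$, positive edge lengths $\ell$, and a hidden-state process. A hidden state is drawn from $\pi$ at any point of $T$, and evolves away from that point with rate matrix $R$, independently on different branches. At each leaf we observe $h$ of the hidden state. By reversibility the resulting distribution $P$ on $[\kappa]^X$ does not depend on the starting point.

We write $\ell(u,v)$ for distance in $T$, and treat a point inside an edge as a vertex when convenient. For $Y\subset X$, the marginal of $P$ on $Y$ comes from the restricted tree $T|Y$ with its induced lengths. A \emph{split} of $T$ is a bipartition of $X$ obtained by deleting an edge.

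\begin{definition}
Two parameter sets are \emph{equivalent} if they have the same tree and, after relabeling the hidden states, $\pi'=\pi$, $h'=h$, $R'=\gamma R$ and $\ell'=\ell/\gamma$ for some $\gamma>0$. A parameter set with $N$ hidden states is \emph{identifiable} if it is equivalent to every parameter set with at most $N$ hidden states that has the same distribution.
\end{definition}

\begin{rmk}
Suppose that in a covarion model all the $Q_\alpha$ are irreducible, except that one may be zero. Transitions that change the observable state never change the class, so the classes can be read from $R$ and $h$. Between such models, equivalence is therefore label swapping of the classes together with a change of time unit.
\end{rmk}

\begin{lemma}\label{lem:reduce}
Replacing $\Theta$ by its reduction does not change $P$.
\end{lemma}

\begin{proof}
As a function of the hidden state at the root, the probability of a leaf pattern is built from columns of $H$ by applying matrices $e^{tR}$ and taking entrywise products. These operations stay within $\mathcal A(\Theta)$. There they agree with the operations of the reduction, as does averaging against $\pi$.
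\end{proof}

\begin{lemma}\label{lem:pair}
The probability that two leaves at distance $t$ show the same state is a strictly decreasing function of $t$ under Assumption \ref{a:active}, and is identically $1$ otherwise. In particular, $P$ determines whether Assumption \ref{a:active} holds.
\end{lemma}

\begin{proof}
The probability is $\sum_y\langle H_y,e^{tR}H_y\rangle$, a non-negative combination of functions $e^{\lambda t}$ with $\lambda\le0$. At $t=0$ its value is $1$ and its derivative is $-\sum_{h(i)\ne h(j)}\pi_iR_{ij}$.
\end{proof}

\section{The clade matrices}\label{sec:clade}

For a vertex $v$ and a non-empty set $A$ of leaves, let $M_A^v$ be the $N\times\kappa^{|A|}$ stochastic matrix giving the distribution of the pattern on $A$, conditioned on the hidden state at $v$. Let $W_A^v\subset\R^\Omega$ be its column space. We say that $A$ \emph{resolves} $v$ if $W_A^v=\R^\Omega$.

The space $W^v_A$ contains $\one$ and increases with $A$. For a single leaf $x$ we have $M^v_x=E(\ell(v,x))$, and we write $V(s)$ for the column space of $E(s)$. For subspaces $U,V$, let $UV$ be the span of the entrywise products of their elements. The Markov property gives two rules:
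\begin{align}
M^u_A&=e^{\ell(u,v)R}M^v_A &&\text{if all paths from $u$ to $A$ pass through $v$,}\label{eq:move}\\
W^v_{A\cup B}&=W^v_A\,W^v_B &&\text{if $A$ and $B$ lie in different branches at $v$.}\label{eq:join}
\end{align}
In the situation of \eqref{eq:move}, the spaces $W^u_A$ and $W^v_A$ have the same dimension.

\begin{lemma}\label{lem:grow}
Let $U,V$ be subspaces of $\R^\Omega$ containing $\one$. Then $UV$ contains $U$ and $V$. If $V$ separates the points of $\Omega$ and $U\ne\R^\Omega$, then $\dim UV>\dim U$.
\end{lemma}

\begin{proof}
The first claim is clear. If $UV=U$, then $U$ contains every power of $V$, and hence the subalgebra generated by $V$. This is $\R^\Omega$ when $V$ separates points.
\end{proof}

A rooted binary tree is \emph{complete of depth $d$} if every leaf is $d$ edges from the root. The first result requires only that the process be reduced.

\begin{prop}\label{prop:balanced}
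For each $N$ there is $d_0(N)$ such that, for every reduced process with at most $N$ states and all positive edge lengths, the leaves of a complete tree of depth at least $d_0(N)$ resolve its root.
\end{prop}

\begin{proof}
Fix the process, and write $W^v$ for the space given by all leaves below $v$. By \eqref{eq:move}, \eqref{eq:join} and Lemma \ref{lem:grow}, $\dim W^v$ does not decrease as $v$ moves toward the root. Let $k(d)$ be the least dimension at the root of a complete tree of depth $d$, over all positive edge lengths. Then $k(d)$ is non-decreasing. Let $b$ be the number of partitions of an $N$-element set. We show that $k(d+b+1)=k(d)$ forces $k(d)=|\Omega|$. It follows that $d_0=N(b+1)$ will serve.

Take a complete tree of depth $d+b+1$ with dimension $k(d)$ at its root. Then $\dim W^v=k(d)$ for every vertex $v$ at least $d$ edges above the leaves. Suppose $v$ is more than $d$ edges above them, and has children $v_1,v_2$. Put $U_j=e^{\ell(v,v_j)R}W^{v_j}$. The space $W^v=U_1U_2$ contains $U_1$ and $U_2$, and all three have the same dimension. Thus
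$$W^v=U_1=U_2,\qquad W^vW^v=W^v,$$
and $W^v$ is a subalgebra.

A path descending from the root contains $b+1$ such vertices, so two of them have the same subalgebra $\mathcal A$. Composing the equalities $W^v=U_j$ between these two vertices gives $\mathcal A=e^{tR}\mathcal A$ for some $t>0$. Since $R$ is a polynomial in $e^{tR}$, the space $\mathcal A$ is $R$-invariant. It contains the columns of $e^{sR}H$ for some $s$, and therefore those of $H$. The process is reduced, so $\mathcal A=\R^\Omega$.
\end{proof}

To handle trees of every shape, we ask that a single leaf be able to distinguish any two hidden states.

\begin{assump}\label{a:krylov}
The matrix $K=\begin{pmatrix}H&RH&R^2H&\cdots&R^{N-1}H\end{pmatrix}$ has distinct rows.
\end{assump}

\begin{assump}\label{a:strong}
The matrix $E(s)$ has distinct rows for every $s>0$.
\end{assump}

By the Cayley--Hamilton theorem, two rows of $K$ agree exactly when the corresponding rows of $E(s)$ agree for all $s$. So Assumption \ref{a:strong} implies Assumption \ref{a:krylov}. A non-zero real exponential sum has finitely many real zeros, so Assumption \ref{a:krylov} implies that $E(s)$ has distinct rows for all but finitely many $s$. It also implies that $\Theta$ is reduced, since the columns of $K$ lie in $\mathcal A(\Theta)$.

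In the standard models these assumptions ask little more than that the classes differ.

\begin{prop}\label{prop:models}
Assumption \ref{a:krylov} holds for every scaled covarion model with distinct rates $r_\alpha$, and for every profile mixture with distinct vectors $a_\alpha$. Assumption \ref{a:strong} holds for every model of Galtier type with distinct rates.
\end{prop}

\begin{proof}
The block $H$ of $K$ distinguishes $(\alpha,y)$ from $(\beta,z)$ when $y\ne z$. Row $(\alpha,y)$ of $RH$ is row $y$ of $Q_\alpha$. In the scaled model $Q_\alpha=r_\alpha Q$, which gives the first claim. In a profile mixture, if $Q_\alpha$ and $Q_\beta$ have the same row $y$, then $a_\alpha(z)=a_\beta(z)$ for all $z\ne y$. Row $(\alpha,y)$ of $R^2H$ has the entry
$$Q_\alpha^2(y,y)=Q_\alpha(y,y)^2+a_\alpha(y)\sum_{z\ne y}q_{yz}^2a_\alpha(z).$$
If this too is the same for $\alpha$ and $\beta$, then $a_\alpha=a_\beta$.

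In a model of Galtier type, the class is redrawn from $\sigma$ at the times of a Poisson process of rate $\nu$. Fix $s>0$, and let $\tau_\alpha$ be the integral of the rate over $[0,s]$ when the initial class is $\alpha$. Row $(\alpha,y)$ of $E(s)$ is row $y$ of $G_\alpha=\mathbb E[e^{\tau_\alpha Q}]$. Suppose it equals row $z$ of $G_\beta$. Then row $y$ of $G_\alpha G_\beta^{-1}$ is the $z$-th unit vector. This matrix is a positive function of $Q$, so it is positive definite for the inner product given by $\mu$, and has positive diagonal. Hence $y=z$. If $r_\alpha<r_\beta$, using the same redrawings for both initial classes gives $\tau_\alpha<\tau_\beta$. Since $e^{\tau Q}(y,y)$ is strictly decreasing in $\tau$, we get $G_\alpha(y,y)>G_\beta(y,y)$. So $\alpha=\beta$.
\end{proof}

The number of leaves needed to resolve a vertex, when edge lengths are generic, is controlled by the following quantity.

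\begin{definition}
The \emph{resolving number} $m=m(\Theta)$ is the least $m\ge1$ such that $V(s_1)\cdots V(s_m)=\R^\Omega$ for some $s_1,\dots,s_m\ge0$.
\end{definition}

\begin{prop}\label{prop:m}
Under Assumption \ref{a:krylov}, $m\le c$. In both the general and the scaled covarion model, Assumption \ref{a:krylov} holds and $m\le1+\lceil\log_\kappa c\rceil$ for all parameters outside a set of measure zero.
\end{prop}

\begin{proof}
Choose $s>0$ for which $E(s)$ has distinct rows. The space $V(0)$ is spanned by the indicators of the fibers of $h$. So $V(0)V(s)^k$ is the direct sum of the restrictions of $V(s)^k$ to the fibers. By Lemma \ref{lem:grow}, the restriction to a fiber $F$ has dimension at least $\min(k+1,|F|)$. Taking $k=c-1$ proves the first claim.

For the second, write each off-diagonal rate as a symmetric coefficient times the stationary probability of the target. In the scaled model do this separately for $Q$ and $S$. Then $R$ is a polynomial function on an affine space, in which the parameters with positive coefficients form an open set. For fixed $s_1,\dots,s_m$, both desired properties assert that an analytic function on this affine space does not vanish. It is enough to check them at one point.

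Choose an orthogonal basis $\xi_1=\one,\xi_2,\dots,\xi_\kappa$ of $\R^\kappa$ in which no vector has a zero entry. Let $Q$ be the symmetric matrix with these eigenvectors, and with eigenvalues $\lambda_1=0$ and distinct $\lambda_2,\dots,\lambda_\kappa$ near $-1$. It is near $\kappa^{-1}\one\one^T-I$, so it is an irreducible rate matrix. Take $R=\diag(r)\otimes Q$ with distinct $r_\alpha>0$. This is a point of both families, and it satisfies Assumption \ref{a:krylov}.

Now $V(s)$ contains the functions $(\alpha,y)\mapsto e^{sr_\alpha\lambda_k}\xi_k(y)$. Put $l=\lceil\log_\kappa c\rceil$. For each $y$, the space $V(0)V(s_1)\cdots V(s_l)$ contains the functions supported on the fiber over $y$ with values $e^{r_\alpha\theta}$, where $\theta=s_1\lambda_{k_1}+\dots+s_l\lambda_{k_l}$. For suitable $s_j$ there are $\kappa^l\ge c$ distinct values of $\theta$. A non-zero sum $\sum_\alpha w_\alpha e^{r_\alpha\theta}$ has at most $c-1$ real zeros $\theta$, so these functions span all functions on the fiber.
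\end{proof}

\section{Quartets shared by two trees}\label{sec:quartet}

Kruskal's theorem will let us compare two parameter sets at a node, provided their trees divide some of the taxa in the same way there. We need two such nodes.

\begin{definition}
Let $A,B,C,D$ be disjoint non-empty sets of leaves. The tree $T$ has the \emph{quartet} $AB|CD$, with \emph{ends} $u\ne w$, if $A$, $B$, $C\cup D$ lie in the three different branches at $u$, and $A\cup B$, $C$, $D$ lie in the three different branches at $w$. The quartet is \emph{informative} for $(T,\ell,\Theta)$ if $A$ resolves $u$, $D$ resolves $w$, and each of $M^u_B$ and $M^w_C$ has distinct rows.
\end{definition}

For disjoint sets $A,B$ of leaves, the \emph{flattening} $P_{A|B}$ is the matrix of joint probabilities of the patterns on $A$ and on $B$. Its rank does not increase when $A$ or $B$ is replaced by a subset. If an edge of $T$ separates $A$ from $B$, and $v$ is a point of that edge, then
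\begin{equation}\label{eq:flat}
P_{A|B}=(M^v_A)^T\diag(\pi)M^v_B,\qquad\text{so}\qquad\rank P_{A|B}\le N.
\end{equation}

\medskip

We begin with trees that \emph{contain a complete tree of depth $d$}, meaning that some restriction $T|Y$ can be rooted so as to be complete of that depth. A \emph{plane} tree is a rooted binary tree with a left and a right child at every internal vertex. Its leaves are ordered from left to right, and every set of leaves induces a plane tree. The following form of Milliken's theorem \cite{Mil79} is proved in \cite{BP10}; see also \cite{Bod15}.

\begin{theorem}[\cite{BP10,Mil79}]\label{thm:ramsey}
Given plane trees $T_0,T_1$ and an integer $k$, there is a plane tree $T_2$ with the following property. Whenever the leaf sets of $T_2$ that induce $T_0$ are colored with $k$ colors, there is a leaf set inducing $T_1$ in which all subsets inducing $T_0$ have the same color.
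\end{theorem}

The next lemma is a finite version of an analysis of canonical maps between trees like that in \cite{BJP16}.

\begin{lemma}\label{lem:tri}
For each $d\ge3$ there is $d'$ with the following property. Let $T$ be a complete plane tree of depth $d'$, and $T'$ any rooted binary tree on the same leaves. Then there is a set $Y$ with $T|Y$ complete of depth $d$, such that either $T'|Y=T|Y$ as rooted trees, or every division of $Y$ into an initial and a final segment is a split of $T'|Y$.
\end{lemma}

\begin{proof}
Write $ab|x$ for a rooted triple with outgroup $x$. In $T$, leaves $a<b<x$ have either the left type $ab|x$ or the right type $bx|a$. Color each triple by whether its outgroup in $T'$ is its first, middle or last leaf. Apply Theorem \ref{thm:ramsey} once for each type, and note that every plane tree is induced in a deep enough complete one. This gives $Y$ with $T|Y$ complete of depth $d$, on which the color depends only on the type.

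In any rooted tree, $ab|x$ and $ax|x'$ imply $bx|x'$. For either type, $Y$ contains four leaves $1<2<3<4$ all of whose triples have that type. If its color were ``middle,'' then $T'$ would have $14|3$, $13|2$ and $24|3$. The first two imply $34|2$, a contradiction.

The set $Y$ also contains leaves $1<2<3<4$ forming the pairs $\{1,2\}$ and $\{3,4\}$ in $T$. If the left type had color ``first'' and the right type ``last,'' then $T'$ would have $23|1$, $13|4$ and $24|1$. The first two imply $12|4$, again a contradiction.

Three cases remain, and a rooted binary tree is determined by its triples. If the left type has color ``last'' and the right type ``first,'' then $T'|Y=T|Y$. If both have color ``last,'' every initial segment of $Y$ is a clade of $T'|Y$. If both have color ``first,'' every final segment is.
\end{proof}

\begin{prop}\label{prop:sharebal}
For each $N$ there is $d_1(N)$ such that the following holds. Let $(T,\ell,\Theta)$ and $(T',\ell',\Theta')$ have the same distribution, where both processes are reduced, have at most $N$ states, and satisfy Assumption \ref{a:active}. If $T$ contains a complete tree of depth $d_1(N)$, then $T$ and $T'$ share a quartet that is informative for both parameter sets.
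\end{prop}

\begin{proof}
Choose $k$ with $2^k>N$, put $d=d_0(N)+2k$, and let $d_1(N)$ be the number $d'$ of Lemma \ref{lem:tri}. Restrict both trees to the leaves of the complete tree, root the restriction of $T'$ inside any edge, and take $Y$ from that lemma. If $T'|Y=T|Y$, the four clades two edges below the root form a shared quartet. By Proposition \ref{prop:balanced} it is informative for both parameter sets. It remains to exclude the other alternative.

Descend from the root $v_1$ of $T|Y$, going alternately to the right and to the left child, through $v_1,\dots,v_{2k}$. Let $A_j$ be the set of leaves below the left child of $v_{2j-1}$, and $B_j$ the set below the right child of $v_{2j}$. Every leaf of $A=\bigcup A_j$ precedes every leaf of $B=\bigcup B_j$. In the second alternative, therefore, an edge of $T'$ separates $A$ from $B$, and $\rank P_{A|B}\le N$ by \eqref{eq:flat}.

Now compute the same rank on $T$. Given the hidden states at $v_1,\dots,v_{2k}$, the patterns on the sets $A_j$ and $B_j$ are all independent. By Proposition \ref{prop:balanced}, $A_j$ resolves $v_{2j-1}$ and $B_j$ resolves $v_{2j}$. Hence $P_{A|B}$ has the same rank as the matrix of joint probabilities of the hidden states at the odd and the even vertices,
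$$F(i_1,\dots,i_k;\,j_1,\dots,j_k)=\pi_{i_1}G_1(i_1,j_1)\,G_2(j_1,i_2)\,G_3(i_2,j_2)\cdots G_{2k-1}(i_k,j_k),$$
where $G_l=e^{\ell(v_l,v_{l+1})R}$. By Assumption \ref{a:active} there is a communicating class $\Gamma$ with at least two states. Restrict all indices to $\Gamma$, where each $G_l$ is invertible and has positive entries.

This submatrix is non-singular, for any positive vector in place of $\pi$. The claim is a case of \cite[Theorem 1]{SFB21}, and we recall the induction on $k$. The index $i_1$ occurs only in the invertible matrix $\pi_{i_1}G_1(i_1,j_1)$, which settles $k=1$. For $k>1$, apply the inverse of that matrix to the index $i_1$. The result is block diagonal, with one block for each $j_1$. Each block has the form of $F$ for $k-1$, with the positive vector $G_2(j_1,\cdot)$ in place of $\pi$.

Thus $\rank P_{A|B}\ge2^k>N$, a contradiction.
\end{proof}

Under Assumption \ref{a:strong} the shape of the tree is irrelevant. A \emph{caterpillar} is a binary tree whose internal vertices lie on a path.

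\begin{prop}\label{prop:sharecat}
For each $N$ there is $n_1(N)$ such that the following holds. If $n\ge n_1(N)$, and $\Theta$ has $N$ states and satisfies Assumption \ref{a:strong}, then any binary tree $T'$ on $X$ shares with $T$ a quartet that is informative for $(T,\ell,\Theta)$.
\end{prop}

\begin{proof}
A binary tree with $L$ leaves has a restriction that is a caterpillar with at least $\log_2L$ leaves. Apply this to $T$, and then to the restriction of $T'$ to the leaves obtained. On the resulting set both trees are caterpillars, and each lists the leaves in some order. If $n$ is large enough, the Erd\H os--Szekeres theorem gives $2N+2$ leaves on which the two orders are equal or opposite. The trees agree on these leaves.

Let $A$ be the first $N$ of them, $B$ and $C$ the next two, and $D$ the last $N$. The matrices $M^u_B$ and $M^w_C$ have distinct rows by Assumption \ref{a:strong}. Moving along the caterpillar, each further leaf of $A$ replaces a space $W$ by $(e^{tR}W)V(s)$ with $s>0$. By Lemma \ref{lem:grow} the dimension rises at each step until it reaches $N$. So $A$ resolves $u$, and likewise $D$ resolves $w$.
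\end{proof}

For small trees we use flattenings to detect splits directly.

\begin{lemma}\label{lem:generic}
Let $\Theta$ satisfy Assumptions \ref{a:active} and \ref{a:krylov}, with resolving number $m$, and fix $T$. For all $\ell$ outside the zero set of a non-zero analytic function:
\begin{enumerate}
\item $E(\ell(v,x))$ has distinct rows for every internal vertex $v$ and leaf $x$;
\item every set of at least $m$ leaves resolves every internal vertex;
\item $\rank P_{A|B}>N$ for every bipartition $A|B$ of $X$ that has $|A|,|B|\ge2m-1$ and is not a split of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
These are finitely many conditions, each the non-vanishing of an entire function of $\ell$. So it suffices to satisfy each one separately, allowing edges of length zero. Condition 1 excludes finitely many values of $\ell(v,x)$. For condition 2, give the internal edges length zero and use the definition of $m$.

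For condition 3, the splits of a binary tree form a maximal compatible system \cite{SS03}. Hence some internal edge $uw$ has leaves of both $A$ and $B$ on each side. Give it length $t>0$, and give all other internal edges length zero. Every leaf is then attached directly to $u$ or to $w$. One side contains a set $A_1$ of $m$ leaves of $A$, and we pick $a\in A$ on the other side. Choose $B_1\subset B$ and $b\in B$ in the same way. Choose the pendant lengths so that $A_1$ and $B_1$ resolve the vertices they are attached to. Give $a$ and $b$ a common length $s$ for which $E=E(s)$ has distinct rows.

Restrict to $A_1\cup\{a\}$ and $B_1\cup\{b\}$. The rank of this flattening is unchanged if the patterns on $A_1$ and $B_1$ are replaced by the hidden states they resolve. Call the resulting matrix $F$. Let $J=\diag(\pi)e^{tR}$. It is invertible and non-negative, has positive diagonal, and is not diagonal by Assumption \ref{a:active}.

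Suppose first that $A_1$ and $B_1$ are on the same side. Then $F$ is block diagonal, with $N$ non-zero blocks
$$\sum_jJ_{ij}\,E_{j\cdot}^TE_{j\cdot},\qquad i\in\Omega .$$
Some row of $J$ has two positive entries. Distinct rows of a stochastic matrix are linearly independent in pairs, so the corresponding block has rank at least $2$. Thus $\rank F>N$.

Suppose next that they are on opposite sides. Let $\Delta_y$ be the diagonal matrix formed from column $y$ of $E$, so that $\sum_y\Delta_y=I$. The block of $F$ in which $a$ shows $y$ and $b$ shows $z$ is $\Delta_zJ\Delta_y$. If $\rank F\le N$, then summing block rows and block columns shows that
$$\begin{pmatrix}J&\Delta_zJ\\ J\Delta_y&\Delta_zJ\Delta_y\end{pmatrix}$$
has rank at most $N$ for all $y,z$. Its Schur complement therefore vanishes, which says that $\Delta_z$ commutes with $J\Delta_yJ^{-1}$. Because the rows of $E$ are distinct, a matrix commuting with every $\Delta_z$ is diagonal. So $J\Delta_y=\Delta_y'J$ with $\Delta'_y$ diagonal, and comparing diagonal entries gives $\Delta_y'=\Delta_y$. Then $J$ commutes with every $\Delta_y$ and is itself diagonal, a contradiction.
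\end{proof}

\begin{prop}\label{prop:sharefew}
Let $(T,\ell,\Theta)$ satisfy the three conditions of Lemma \ref{lem:generic}, with $n>12(m-1)$. If $(T',\ell',\Theta')$ has the same distribution and at most $N$ hidden states, then $T$ and $T'$ share a quartet that is informative for $(T,\ell,\Theta)$.
\end{prop}

\begin{proof}
Put $q=2m-1$, so that $n>6(q-1)$. Call an edge of $T'$ \emph{heavy} if it has at least $q$ leaves on each side. We claim there is a path of three heavy edges. For $q=1$ this holds because $n\ge4$, so let $q>1$.

If no edge is heavy, direct each edge toward its side with at least $q$ leaves. At a sink, all three branches have fewer than $q$ leaves, so $n\le3(q-1)$. Otherwise the heavy edges form a subtree on internal vertices. If it has no path of three edges, it is a star with at most three edges. At most six other edges then meet the star, and each cuts off fewer than $q$ leaves, so $n\le6(q-1)$. Both bounds are false, which proves the claim.

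The path gives a quartet $AB'|C'D$ of $T'$ on all of $X$, with $|A|,|D|\ge q$. By \eqref{eq:flat} the flattenings along its three edges have rank at most $N$. By condition 3, all three bipartitions are splits of $T$. Choose single leaves $B\subset B'$ and $C\subset C'$. Both trees have the quartet $AB|CD$, and it is informative by conditions 1 and 2.
\end{proof}

\section{Identifiability of the hidden-state model}\label{sec:main}

Given the hidden state at an end of a quartet, the patterns in the three branches there are independent. Their joint distribution is thus a mixture of $N$ product distributions. We unmix it with the following case of Kruskal's theorem, in which the three Kruskal ranks are $N$, at least $2$, and $N$.

\begin{theorem}[\cite{Kru77}; see also \cite{AMR09}]\label{thm:kruskal}
Let $N\ge2$, let $\pi$ be a positive probability vector of length $N$, and let $M_1,M_2,M_3$ be stochastic matrices with $N$ rows. Suppose $M_1$ and $M_3$ have rank $N$, and $M_2$ has distinct rows. If
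$$\sum_{i=1}^N\pi_i\,M_1(i,\cdot)\otimes M_2(i,\cdot)\otimes M_3(i,\cdot)=\sum_{i=1}^N\pi'_i\,M'_1(i,\cdot)\otimes M'_2(i,\cdot)\otimes M'_3(i,\cdot)$$
for a probability vector $\pi'$ and stochastic matrices $M_k'$, then there is a permutation matrix $\Sigma$ with $\pi'=\Sigma\pi$ and $M_k'=\Sigma M_k$ for $k=1,2,3$.
\end{theorem}

\begin{lemma}\label{lem:key}
Let $(T,\ell,\Theta)$ and $(T',\ell',\Theta')$ have the same distribution, where $\Theta$ satisfies Assumption \ref{a:active} and $|\Omega'|\le|\Omega|$. If the trees share a quartet that is informative for $(T,\ell,\Theta)$, then the parameter sets are equivalent.
\end{lemma}

\begin{proof}
Let the quartet be $AB|CD$, with ends $u,w$ in $T$ and $u',w'$ in $T'$. Put $t=\ell(u,w)$ and $t'=\ell'(u',w')$. By \eqref{eq:move}, $M^u_D$ and $M^w_A$ have rank $N$, as do $M^u_A$ and $M^w_D$. So $P_{A|D}$ has rank $N$, and \eqref{eq:flat} for $T'$ gives $|\Omega'|=N$.

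Apply Theorem \ref{thm:kruskal} to the patterns on $A,B,D$. After relabeling $\Omega'$ as $\Omega$, we obtain
$$\pi'=\pi,\qquad M'^{\,u'}_B=M^u_B,\qquad M'^{\,u'}_D=M^u_D .$$
Apply it again to the patterns on $A,C,D$. This gives a permutation matrix $\Sigma$ with $\Sigma\pi=\pi$ and $M'^{\,w'}_D=\Sigma M^w_D$. By \eqref{eq:move},
$$e^{t'R'}\Sigma M^w_D=M'^{\,u'}_D=M^u_D=e^{tR}M^w_D,$$
and since $M^w_D$ has full row rank, $e^{t'R'}\Sigma=e^{tR}$. With respect to $\langle\cdot,\cdot\rangle$, both exponentials are self-adjoint and $\Sigma$ is orthogonal. Multiplying each side by its adjoint yields $e^{2t'R'}=e^{2tR}$. A positive definite operator has only one self-adjoint logarithm, so $t'R'=tR$. Changing the time unit of the second parameter set, we may assume $R'=R$.

Next take $x\in B$, and put $s=\ell(u,x)$ and $s'=\ell'(u',x)$. Marginalizing $M'^{\,u'}_B=M^u_B$ to $x$ gives $e^{s'R}H'=e^{sR}H$. If $s>s'$, then $H'=e^{(s-s')R}H$. By Assumption \ref{a:active} the right side has a row with two positive entries, while $H'$ has none. By Lemma \ref{lem:pair}, $\Theta'$ also satisfies Assumption \ref{a:active}, so $s'>s$ is impossible in the same way. Therefore $H'=H$, and $\Theta'=\Theta$.

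Finally, Lemma \ref{lem:pair} now shows that $\ell'(a,b)=\ell(a,b)$ for all leaves $a,b$. A binary tree with positive edge lengths is determined by these distances \cite{SS03}.
\end{proof}

Our principal theorem follows.

\begin{theorem}\label{thm:main}
Let $(T,\ell,\Theta)$ and $(T',\ell',\Theta')$ be parameter sets with at most $N$ hidden states each. Suppose $\Theta$ satisfies Assumption \ref{a:active}, and $T$ contains a complete tree of depth $d_1(N)$. Then the two parameter sets have the same distribution if and only if they are equivalent once $\Theta$ and $\Theta'$ are replaced by their reductions.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:reduce} we may assume both processes are reduced. Equivalent parameter sets clearly have the same distribution. Conversely, if the distributions agree, both processes satisfy Assumption \ref{a:active} by Lemma \ref{lem:pair}. Proposition \ref{prop:sharebal} gives a shared quartet that is informative for both. Apply Lemma \ref{lem:key}, with the process having more states in the role of $\Theta$.
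\end{proof}

\begin{rmk}
Nothing is assumed about the shape of $T'$ or about either set of edge lengths. In particular, trees obeying a molecular clock are covered, as are models fitted with too many classes. For fixed $d$, a Yule or uniform random tree on $n$ taxa contains a complete tree of depth $d$ with probability tending to $1$ \cite{Ald91}.
\end{rmk}

\begin{theorem}\label{thm:all}
Under Assumptions \ref{a:active} and \ref{a:strong}, the parameter set $(T,\ell,\Theta)$ is identifiable for every binary tree with $n\ge n_1(N)$ leaves and all positive edge lengths. This applies to every model of Galtier type with distinct rates, including the Tuffley--Steel model.
\end{theorem}

\begin{proof}
Combine Propositions \ref{prop:sharecat} and \ref{prop:models} with Lemma \ref{lem:key}.
\end{proof}

\begin{theorem}\label{thm:few}
Let $\Theta$ satisfy Assumptions \ref{a:active} and \ref{a:krylov}, and let $T$ be any binary tree with $n>12(m(\Theta)-1)$ leaves. It suffices that $n>12(c-1)$. Then $(T,\ell,\Theta)$ is identifiable for all $\ell$ satisfying the three conditions of Lemma \ref{lem:generic}, and hence for almost all $\ell$. This applies to every scaled covarion model with distinct rates, and to every profile mixture with distinct classes.
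\end{theorem}

\begin{proof}
Combine Proposition \ref{prop:sharefew} with Lemma \ref{lem:key}. The bound $m\le c$ is Proposition \ref{prop:m}, and the last claim is Proposition \ref{prop:models}.
\end{proof}

\begin{cor}\label{cor:generic}
For all $c,\kappa\ge2$, consider the general or the scaled covarion model on a binary tree with $n>12\lceil\log_\kappa c\rceil$ leaves. Outside a set of numerical parameters of measure zero, the distribution determines the tree and all numerical parameters, up to equivalence.
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:m}, Theorem \ref{thm:few} and Fubini's theorem.
\end{proof}

The order of this bound is optimal. The class weights alone contribute $c-1$ parameters, and $P$ has $\kappa^n-1$ free entries, so generic identifiability requires $n\ge\log_\kappa c$. For special rate matrices, the linear bound of Theorem \ref{thm:few} also has the right order. The reason is the classical one for binomial mixtures \cite{Tei63}.

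\begin{example}\label{ex:linear}
Fix distinct positive probability vectors $\mu^0,\mu^1$ on $[\kappa]$, and let $\mu(p)=(1-p)\mu^0+p\mu^1$. Consider the profile mixture with weights $\sigma_\alpha>0$ and $Q_\alpha=\one\mu(p_\alpha)^T-I$, for distinct $p_1,\dots,p_c\in(0,1)$. It satisfies Assumptions \ref{a:active} and \ref{a:krylov}.

Within class $\alpha$, a leaf pattern can be generated by cutting each edge $e$ with probability $1-e^{-\ell_e}$, and giving each resulting component an independent state drawn from $\mu(p_\alpha)$. At most $n$ components contain leaves. So $P$ depends on the $\sigma_\alpha$ and $p_\alpha$ only through the moments $\sum_\alpha\sigma_\alpha p_\alpha^k$ with $k\le n$.

The map from $(\sigma,p)\in\R^{2c}$ to the moments with $0\le k\le2c-1$ is locally invertible, since its Jacobian is a confluent Vandermonde matrix with non-zero column factors. We can therefore vary the last moment while fixing the others. This changes the process to an inequivalent one. Hence no such mixture is identifiable on any tree with $n\le2c-2$ leaves.
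\end{example}

The last example shows that the hypothesis on $T$ in Theorem \ref{thm:main} cannot be replaced by a lower bound on $n$. It also shows that Assumption \ref{a:krylov} in Theorem \ref{thm:few} cannot be weakened to $\Theta$ being reduced. The device is the similarity of aggregated Markov chains studied by Kienker \cite{Kie89}.

\begin{example}\label{ex:cat}
Let $\Omega=\{\pm1\}^2\times\{1,2,3\}$ with uniform $\pi$. Let $\varepsilon_1,\varepsilon_2$ be the first two coordinates, of which only $\varepsilon_1$ is observed. Let $\varphi$ be an injective function of the third coordinate, with mean $0$ and variance $1$. The functions $\one,\varepsilon_1,\varepsilon_2,\varepsilon_1\varepsilon_2,\varphi$ are orthonormal. Let $Z_\varphi$ exchange $\varepsilon_1$ with $\varepsilon_2$, exchange $\varepsilon_1\varepsilon_2$ with $\varphi$, and vanish on the orthogonal complement of these four functions. Put
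$$R_\varphi=\one\pi^T-I+\tfrac15Z_\varphi .$$
Since $|\varphi|\le\sqrt2$, the entries of $Z_\varphi$ are at most $(2+2\sqrt2)/12<5/12$ in absolute value. So $R_\varphi$ is a symmetric rate matrix with positive off-diagonal entries.

An invariant subalgebra containing $\varepsilon_1$ contains $\varepsilon_2$, then $\varepsilon_1\varepsilon_2$, then $\varphi$. Thus the process is reduced. All the $R_\varphi$ have the same spectrum, so an equivalence between two of them cannot change the time unit. It then preserves $\varepsilon_1,\varepsilon_2,\varphi$ in turn. The set of values of $\varphi$ is therefore an invariant, and we have a continuum of inequivalent processes.

On a caterpillar, every pattern probability has the form
$$\langle\one,\ \Delta_1e^{t_1R_\varphi}\Delta_2\cdots e^{t_{n-1}R_\varphi}\Delta_n\one\rangle,$$
where $t_k\ge0$ and each $\Delta_k$ is multiplication by a column of some $E(s)$. These columns lie in the span of $\one,\varepsilon_1,\varepsilon_2$, and do not depend on $\varphi$. Given $\varphi$ and $\varphi'$, take an orthogonal map of the functions on $\{1,2,3\}$ that fixes $\one$ and sends $\varphi$ to $\varphi'$. Acting on the third coordinate, it commutes with every $\Delta_k$ and conjugates $R_\varphi$ to $R_{\varphi'}$. So these processes all give the same distribution, on every caterpillar and for all edge lengths.
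\end{example}

\section{Discussion}\label{sec:discuss}

The bound $c\le\kappa$ in earlier work on covarion models is not a limit on what the data can reveal. Any number of classes can be identified from enough taxa, and generically the number of classes may grow exponentially with the number of taxa. On trees with a deep balanced subtree, Theorem \ref{thm:main} describes exactly which parameter sets of bounded size have the same distribution.

The quantitative picture is incomplete. The thresholds $d_1(N)$ and $n_1(N)$ come from Ramsey arguments and are far larger than any real tree. Only Theorem \ref{thm:few} and Corollary \ref{cor:generic} apply at practical sizes. They exclude a null set of edge lengths, and they compare the true parameters only with models having no more hidden states. It would be useful to know whether polynomially many taxa suffice for all edge lengths under Assumption \ref{a:strong}. We also do not know the best constant in Theorem \ref{thm:few}, which lies between $2$ and $12$.

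We have used reversibility to recover $R$ from one edge, to match the labels at the two ends of that edge, and to recover distances. Our arguments do not cover non-reversible chains, where $e^{tR}$ need not determine $R$, or continuous distributions of rates. Finally, identifiability does not say how many sites are needed for accurate estimation. That will depend on the smallest singular values of the clade matrices, which we have shown only to be non-zero.

\begin{thebibliography}{99}\small

\bibitem{Ald91} D. Aldous (1991). Asymptotic fringe distributions for general families of random trees. \emph{Ann. Appl. Probab.} 1, 228--266.

\bibitem{AAR08} E. S. Allman, C. An\'e and J. A. Rhodes (2008). Identifiability of a Markovian model of molecular evolution with gamma-distributed rates. \emph{Adv. Appl. Probab.} 40, 229--249.

\bibitem{AMR09} E. S. Allman, C. Matias and J. A. Rhodes (2009). Identifiability of parameters in latent structure models with many observed variables. \emph{Ann. Statist.} 37, 3099--3132.

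\bibitem{AR06} E. S. Allman and J. A. Rhodes (2006). The identifiability of tree topology for phylogenetic models, including covarion and mixture models. \emph{J. Comput. Biol.} 13, 1101--1113.

\bibitem{AR09} E. S. Allman and J. A. Rhodes (2009). The identifiability of covarion models in phylogenetics. \emph{IEEE/ACM Trans. Comput. Biol. Bioinform.} 6, 76--88.

\bibitem{Baele21} G. Baele, M. S. Gill, P. Bastide, P. Lemey and M. A. Suchard (2021). Markov-modulated continuous-time Markov chains to identify site- and branch-specific evolutionary variation in BEAST. \emph{Syst. Biol.} 70, 181--189.

\bibitem{BOD13} J. M. Beaulieu, B. C. O'Meara and M. J. Donoghue (2013). Identifying hidden rate changes in the evolution of a binary morphological character. \emph{Syst. Biol.} 62, 725--737.

\bibitem{Bod15} M. Bodirsky (2015). Ramsey classes: examples and constructions. In \emph{Surveys in Combinatorics 2015}. Cambridge University Press.

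\bibitem{BJP16} M. Bodirsky, P. Jonsson and T. V. Pham (2016). The reducts of the homogeneous binary branching $C$-relation. \emph{J. Symb. Log.} 81, 1255--1297.

\bibitem{BP10} M. Bodirsky and D. Piguet (2010). Finite trees are Ramsey under topological embeddings. arXiv:1002.1557.

\bibitem{CFS11} M. Casanellas and J. Fern\'andez-S\'anchez (2011). Relevant phylogenetic invariants of evolutionary models. \emph{J. Math. Pures Appl.} 96, 207--229.

\bibitem{CH11} J. Chai and E. A. Housworth (2011). On Rogers' proof of identifiability for the GTR+$\Gamma$+I model. \emph{Syst. Biol.} 60, 713--718.

\bibitem{Cha96} J. T. Chang (1996). Full reconstruction of Markov models on evolutionary trees: identifiability and consistency. \emph{Math. Biosci.} 137, 51--73.

\bibitem{DAR22} D. Dragomir, E. S. Allman and J. A. Rhodes (2022). Parameter identifiability of a multitype pure-birth model of speciation. arXiv:2206.09057.

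\bibitem{FM70} W. M. Fitch and E. Markowitz (1970). An improved method for determining codon variability in a gene and its application to the rate of fixation of mutations in evolution. \emph{Biochem. Genet.} 4, 579--593.

\bibitem{Gal01} N. Galtier (2001). Maximum-likelihood phylogenetic analysis under a covarion-like model. \emph{Mol. Biol. Evol.} 18, 866--873.

\bibitem{GS22} S. L. Gordon and L. J. Schulman (2022). Hadamard extensions and the identification of mixtures of product distributions. \emph{IEEE Trans. Inform. Theory} 68, 4085--4089.

\bibitem{KS25} B. Kagy and S. Sullivant (2025). Identifiability of large phylogenetic mixtures for many phylogenetic model structures. arXiv:2508.05832.

\bibitem{KemS60} J. G. Kemeny and J. L. Snell (1960). \emph{Finite Markov Chains}. Van Nostrand.

\bibitem{Kie89} P. Kienker (1989). Equivalence of aggregated Markov models of ion-channel gating. \emph{Proc. R. Soc. Lond. B} 236, 269--309.

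\bibitem{Kru77} J. B. Kruskal (1977). Three-way arrays: rank and uniqueness of trilinear decompositions, with application to arithmetic complexity and statistics. \emph{Linear Algebra Appl.} 18, 95--138.

\bibitem{LP04} N. Lartillot and H. Philippe (2004). A Bayesian mixture model for across-site heterogeneities in the amino-acid replacement process. \emph{Mol. Biol. Evol.} 21, 1095--1109.

\bibitem{Mil79} K. R. Milliken (1979). A Ramsey theorem for trees. \emph{J. Combin. Theory Ser. A} 26, 215--237.

\bibitem{MR13} E. Mossel and S. Roch (2013). Identifiability and inference of non-parametric rates-across-sites models on large-scale phylogenies. \emph{J. Math. Biol.} 67, 767--797.

\bibitem{RS12} J. A. Rhodes and S. Sullivant (2012). Identifiability of large phylogenetic mixture models. \emph{Bull. Math. Biol.} 74, 212--231.

\bibitem{SS03} C. Semple and M. Steel (2003). \emph{Phylogenetics}. Oxford University Press.

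\bibitem{SFB21} J. Snyman, C. Fox and D. Bryant (2021). Parsimony and the rank of a flattening matrix. arXiv:2111.14961.

\bibitem{SSH94} M. A. Steel, L. A. Sz\'ekely and M. D. Hendy (1994). Reconstructing trees when sequence sites evolve at variable rates. \emph{J. Comput. Biol.} 1, 153--163.

\bibitem{Tei63} H. Teicher (1963). Identifiability of finite mixtures. \emph{Ann. Math. Statist.} 34, 1265--1269.

\bibitem{TS98} C. Tuffley and M. Steel (1998). Modeling the covarion hypothesis of nucleotide substitution. \emph{Math. Biosci.} 147, 63--91.

\bibitem{WSSR07} H.-C. Wang, M. Spencer, E. Susko and A. J. Roger (2007). Testing for covarion-like evolution in protein sequences. \emph{Mol. Biol. Evol.} 24, 294--305.

\bibitem{YAR21} S. Yourdkhani, E. S. Allman and J. A. Rhodes (2021). Parameter identifiability for a profile mixture model of protein evolution. \emph{J. Comput. Biol.} 28, 570--586.

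\end{thebibliography}

\end{document}
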